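\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}}
\newcommand{\hu}{\widehat{\mathfrak u}}
\newcommand{\heu}{\widehat{\mathfrak{eu}}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\End}{End}

\title{The central term from a simple pole:\\
a short proof of the twisted vertex representation\\ of unitary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gao, Jing and Tan constructed a vertex representation of the centrally extended unitary Lie algebra over a skew Laurent polynomial ring and found its irreducible components. We give a short, self-contained proof in full generality. All their vertex operators are constant terms of one product of two fermion fields, regarded as a rational function of a parameter. The commutation relations follow from the Leibniz rule, and the central term is the constant term of $e^{ms}/s$.
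\end{abstract}

\section{Introduction}

We reprove the main theorem of Chen, Gao, Jing and Tan \cite{CGJT}: the representation (their Theorem 3.2) and its decomposition (Theorem 3.5). We also obtain their commutator formula (Theorem 2.15) and their result on the elementary subalgebra (Theorem 4.4). Numbers refer to the arXiv version.

\paragraph{Previous proofs.}
The proof in \cite{CGJT} multiplies two vertex operators, which produces a rational function with up to four poles. Two partial fraction identities, proved by induction, are converted into identities for delta functions. The commutator is then evaluated in twelve cases (Propositions 2.11--2.13). The decomposition uses the classification of simple Clifford modules, and complete reducibility over the elementary subalgebra uses a Hermitian form.

Chen, Tan and Wang \cite{CTW} recover the representation from a much more general construction, based on a generalization of a combinatorial identity of Lepowsky. They assume that the parameters form a free abelian subgroup of $\C^\times$, which excludes nontrivial roots of unity. These are the two proofs that I know in the literature.

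There is also the standard free fermion method. Neutral fermions and their twisted vertex operators go back to Date, Jimbo, Kashiwara and Miwa \cite{DJKM}; see Kac and van de Leur \cite[\S3.3]{KL} for several components. Golenishcheva-Kutuzova and Lebedev \cite{GL} treat the one-component analogue of our Lie algebra as a subalgebra of $B_\infty$. Related constructions by quadratic operators are in \cite{CG,Lau}. To prove the theorem by that method, one forms normally ordered quadratic sums of fermions and identifies them with the vertex operators. One then computes the scalar that reordering contributes to their commutator, and splits it into the prescribed cocycle and a coboundary.

\paragraph{What is new.}
The contribution is the proof. We use the same fermions $\phi_i(z)$ but never normally order them. Instead we keep $q$ an indeterminate in the plain product $\phi_i(z)\phi_j(-qz)$. The Leibniz rule then gives a commutator identity, \eqref{eq:key} below, with no central term and no exceptional parameters. Its constant term at $q=be^s$ is the required relation, central term included, for all indices and parameters at once. This removes the partial fractions and the twelve cases of \cite{CGJT}, and also the cocycle computation of the fermionic method.

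Expanding a product of fields in such a variable $s$ is a familiar device. It produces the generators of $W$-algebras of type $B$ \cite[\S4.3]{MMNO}, and it underlies Li's $\phi$-coordinated modules \cite{Li}. I have not seen it used to prove this theorem.

For the decomposition we use the basis of \cite{CGJT}, which they credit to an idea of Wakimoto, and the usual Heisenberg argument. We need neither the classification of Clifford modules nor a Hermitian form. Apart from elementary algebra and formal series, the proof uses no outside result.

\section{Statement}

Fix $\nu\ge2$, an abelian group $G$ and a homomorphism $\sigma\colon G\to\C^\times$. Matrix indices run from $1$ to $\nu$.

\paragraph{The Lie algebra.}
Let $R$ be the algebra with basis $t^mT^\alpha$ ($m\in\Z$, $\alpha\in G$) and product
$t^mT^\alpha\cdot t^nT^\beta=\sigma(\alpha)^nt^{m+n}T^{\alpha+\beta}$.
Write $a=\sigma(\alpha)$ and $b=\sigma(\beta)$. The Lie algebra $\hgl=\mathfrak{gl}_\nu(R)\oplus\C c$ has $c$ central and
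\begin{equation}\label{eq:gl}
\begin{split}
[E_{ij}t^mT^\alpha,E_{kl}t^nT^\beta]
={}&\delta_{jk}a^nE_{il}t^{m+n}T^{\alpha+\beta}
-\delta_{il}b^mE_{kj}t^{m+n}T^{\alpha+\beta}\\
&+mb^m\delta_{il}\delta_{jk}\delta_{m+n,0}\delta_{ab,1}\,c .
\end{split}
\end{equation}
(In the last term $b^m=a^n$.) The \emph{unitary} subalgebra $\hu$ is spanned by $c$ and the elements
\[
e_{ij}(m,\alpha)=E_{ij}t^mT^\alpha-(-a)^{-m}E_{ji}t^mT^{-\alpha}.
\]
These span the skew-Hermitian matrices for the anti-involution $t\mapsto-t$, $T^\alpha\mapsto T^{-\alpha}$ of $R$. The \emph{elementary} subalgebra $\heu$ is generated by the $e_{ij}(m,\alpha)$ with $i\ne j$.

\paragraph{The vertex operators.}
Let $C$ be the Clifford algebra with generators $\psi_1,\dots,\psi_\nu$ and relations $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. Let $S$ be the polynomial ring in variables $h_i(-n)$, for $n>0$ odd. On $M=C\otimes S$, let $\psi_i$ and $h_i(-n)$ act by left multiplication, and let $h_i(n)=\frac n2\,\partial/\partial h_i(-n)$. Put
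\begin{gather*}
h_i(z)=\sum_{n\text{ odd}}h_i(n)z^{-n},\qquad
\Gamma_i^\pm(z)=\exp\Bigl(-2\sum_{n\text{ odd},\ \pm n>0}\frac{h_i(n)}{n}z^{-n}\Bigr),\\
B_{ij}(z,w)=\Gamma_i^-(z)\Gamma_j^-(w)\Gamma_i^+(z)\Gamma_j^+(w).
\end{gather*}
For $v\in M$, the powers of both $z$ and $w$ in $B_{ij}(z,w)v$ are bounded below, so we may substitute a multiple of $z$ for $w$. Clearly $B_{ij}(z,w)=B_{ji}(w,z)$ and $B_{ii}(z,-z)=1$. For $a\in\C^\times$ define operators $y_{ij}(a,m)$ on $M$ by
\begin{equation}\label{eq:Y}
Y_{ij}(a,z)=2\sum_{m\in\Z}y_{ij}(a,m)z^{-m}=
\begin{cases}
\psi_i\psi_jB_{ij}(z,-az),& i\ne j,\\[2pt]
\frac{1+a}{1-a}\,B_{ii}(z,-az),& i=j,\ a\ne1,\\[2pt]
4h_i(z),& i=j,\ a=1.
\end{cases}
\end{equation}
Each line changes sign under $(i,j,a,z)\mapsto(j,i,a^{-1},-az)$. Thus
\begin{equation}\label{eq:sym}
Y_{ij}(a,z)=-Y_{ji}(a^{-1},-az),\qquad
y_{ij}(a,m)=-(-a)^{-m}y_{ji}(a^{-1},m).
\end{equation}

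\paragraph{The components.}
Let $\zeta_j=\sqrt{-1}$ for odd $j$ and $\zeta_j=1$ for even $j$. The elements
\[
v_\rho=(1+\zeta_1\rho_1\psi_1)\cdots(1+\zeta_\nu\rho_\nu\psi_\nu),\qquad\rho\in\{\pm1\}^\nu,
\]
form a basis of $C$, since $1\pm\zeta_j\psi_j$ span the same plane as $1,\psi_j$. Put $d=\lfloor\nu/2\rfloor$ and $\rho_0=\rho_{\nu+1}=1$. For $\gamma\in\{\pm1\}^{d+1}$ let
\[
V(\gamma)=\operatorname{span}\{v_\rho:\ \rho_{2j}\rho_{2j+1}=\gamma_{j+1}\text{ for }0\le j\le d\}.
\]

Let $I$ be the set of odd integers $n$ such that $a^n=1$ for all $a\in\sigma(G)$. If $N=|\sigma(G)|$ is even or infinite, then $I$ is empty. If $N$ is odd, then $I$ consists of the odd multiples of $N$. For odd $n$, let $H_n$ be the span of the $h_i(n)$ if $n\notin I$, and the span of the differences $h_i(n)-h_j(n)$ if $n\in I$. Then $S=S_0\otimes S_1$, where $S_0$ is generated by the $H_{-n}$ with $n>0$, and $S_1$ by the sums $\sum_ih_i(-n)$ with $0<n\in I$.

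\begin{theorem}[Chen--Gao--Jing--Tan]\leavevmode
\begin{enumerate}
\item[\rm(a)] The assignment $e_{ij}(m,\alpha)\mapsto y_{ij}(\sigma(\alpha),m)$, $c\mapsto\frac12$ defines a representation of $\hu$ on $M$.
\item[\rm(b)] $M=\bigoplus_\gamma V(\gamma)\otimes S$, and each summand is an irreducible $\hu$-module.
\item[\rm(c)] $V(\gamma)\otimes S_0$ is an irreducible $\heu$-module, and $V(\gamma)\otimes S$ is a direct sum of copies of it, with multiplicity space $S_1$. In particular, $V(\gamma)\otimes S$ is irreducible over $\heu$ if $N$ is even or infinite.
\end{enumerate}
\end{theorem}

\begin{remark}
In the notation of \cite{CGJT}, $T^\alpha=e^\alpha$, $h_i=\epsilon_i$, $\psi_i=e^{\bar\epsilon_i}$, $S_0=S(\mathcal H_0^-)$, and
\[
Y_{ij}(a,z)=X_{ij}(a,z)+\delta_{ij}(1-\delta_{a,1})\tfrac{1+a}{1-a},
\]
the last term being $0$ for $a=1$. This scalar affects only the mode $m=0$. The corresponding factor $\delta_{m,0}$ is missing from Theorem 3.2 of the arXiv version, a misprint as their Theorem 2.15 shows. Part (c) is slightly sharper than their Theorem 4.4, which for odd $N$ does not identify all the summands.
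\end{remark}

\section{The representation: proof of (a)}

Write $\delta(x)=\sum_{n\in\Z}x^n$ and $\{A,B\}=AB+BA$.

\paragraph{Step 1: fermions.}
Put $\phi_i(z)=\psi_i\Gamma_i^-(z)\Gamma_i^+(z)$. The commutator of the exponents of $\Gamma_i^+(z)$ and $\Gamma_j^-(w)$ is the scalar series
\[
-2\delta_{ij}\sum_{n>0\text{ odd}}\frac{(w/z)^n}{n}=\delta_{ij}\log\frac{1-w/z}{1+w/z}.
\]
Since $e^Ae^B=e^{[A,B]}e^Be^A$ when $[A,B]$ is scalar, we get
\begin{equation}\label{eq:prod}
\phi_i(z)\phi_j(w)=\Bigl(\frac{1-w/z}{1+w/z}\Bigr)^{\delta_{ij}}\psi_i\psi_jB_{ij}(z,w),
\end{equation}
where the fraction stands for $1+2\sum_{n>0}(-w/z)^n$. Add the same formula for $\phi_j(w)\phi_i(z)$. As $B_{ij}(z,w)=B_{ji}(w,z)$ and $B_{ii}(z,-z)=1$, this gives the classical relation
\begin{equation}\label{eq:car}
\{\phi_i(z),\phi_j(w)\}=2\delta_{ij}\,\delta(-w/z)B_{ii}(z,w)=2\delta_{ij}\,\delta(-w/z).
\end{equation}

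\paragraph{Step 2: the vertex operators are constant terms.}
Let $q$ be an indeterminate. Putting $w=-qz$ in \eqref{eq:prod} only relabels monomials. Define $F_{ij}(q,m)$ by
\begin{equation}\label{eq:F}
2\sum_{m\in\Z}F_{ij}(q,m)z^{-m}=\phi_i(z)\phi_j(-qz)
=\Bigl(\frac{1+q}{1-q}\Bigr)^{\delta_{ij}}\psi_i\psi_jB_{ij}(z,-qz).
\end{equation}
For $v\in M$, the coefficient of each power of $z$ in $B_{ij}(z,-qz)v$ is a Laurent polynomial in $q$. So the series $F_{ij}(q,m)v$ is the expansion at $q=0$ of a rational function, that is, of an element of $M\otimes\C(q)$.

Expansion at $0$ is injective. It commutes with operators on $M$, with multiplication by powers of $q$, and with rescaling of $q$. Therefore the series identities \eqref{eq:Fphi} and \eqref{eq:key} below, applied to any vector, are identities of rational functions of $q$. In them we may put $q=ae^s$, for any $a\in\C^\times$, and compare Laurent coefficients in $s$.

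We claim that, on each vector,
\begin{equation}\label{eq:laurent}
F_{ij}(ae^s,m)=-\frac{\delta_{ij}\delta_{m,0}\delta_{a,1}}{s}+y_{ij}(a,m)+O(s).
\end{equation}
Unless $i=j$ and $a=1$, the right side of \eqref{eq:F} is regular at $q=a$ with value $Y_{ij}(a,z)$, as required. In the remaining case, the exponents in $B_{ii}(z,-e^sz)$ have terms $-2h_i(n)z^{-n}(1-e^{-ns})/n$, so
\[
\frac{1+e^s}{1-e^s}\,B_{ii}(z,-e^sz)
=\Bigl(-\frac2s+O(s)\Bigr)\bigl(1-2s\,h_i(z)+O(s^2)\bigr)
=-\frac2s+4h_i(z)+O(s).
\]
This proves \eqref{eq:laurent}.

\paragraph{Step 3: the action on one fermion.}
By \eqref{eq:car} and $[AB,D]=A\{B,D\}-\{A,D\}B$,
\[
\tfrac12[\phi_i(z)\phi_j(-qz),\phi_k(w)]
=\delta_{jk}\,\phi_i(z)\,\delta\Bigl(\frac{w}{qz}\Bigr)-\delta_{ik}\,\phi_j(-qz)\,\delta\Bigl(-\frac wz\Bigr).
\]
The coefficient of $z^{-m}$ is
\begin{equation}\label{eq:Fphi}
[F_{ij}(q,m),\phi_k(w)]=\delta_{jk}(w/q)^m\phi_i(w/q)-\delta_{ik}(-w)^m\phi_j(qw).
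\end{equation}
On the right, the coefficient of each power of $w$ is a Laurent polynomial in $q$. Taking constant terms at $q=ae^s$ gives
\begin{equation}\label{eq:yphi}
[y_{ij}(a,m),\phi_k(w)]=\delta_{jk}(w/a)^m\phi_i(w/a)-\delta_{ik}(-w)^m\phi_j(aw).
\end{equation}

\paragraph{Step 4: the Leibniz rule.}
For an expression $P$ depending on $(i,j,a)$, with all other symbols fixed, abbreviate
\[
\Alt P=P(i,j,a)-(-a)^{-m}P(j,i,a^{-1}).
\]
If $P$ involves $\alpha$, we also replace $\alpha$ by $-\alpha$ in the second term. Thus $e_{ij}(m,\alpha)=\Alt(E_{ij}t^mT^\alpha)$.

The right side of \eqref{eq:yphi} is $\Alt$ of its first term, and also $\Alt$ of its second term, sign included. Use the first form for $\phi_k(w)$ and the second for $\phi_l(-qw)$. The Leibniz rule gives
\begin{multline*}
[y_{ij}(a,m),\phi_k(w)\phi_l(-qw)]\\
=\Alt\Bigl(\delta_{jk}(w/a)^m\phi_i(w/a)\phi_l(-qw)-\delta_{il}(qw)^m\phi_k(w)\phi_j(-aqw)\Bigr).
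\end{multline*}
Both products on the right have the form \eqref{eq:F} with parameter $aq$, at $z=w/a$ and at $z=w$ respectively. Comparing coefficients of $w^{-n}$ gives
\begin{equation}\label{eq:key}
[y_{ij}(a,m),F_{kl}(q,n)]
=\Alt\Bigl(\delta_{jk}a^nF_{il}(aq,m+n)-\delta_{il}q^mF_{kj}(aq,m+n)\Bigr).
\end{equation}
Now put $q=be^s$ and take constant terms, using \eqref{eq:laurent}. A pole contributes only where it meets the factor $q^m=b^m(1+ms+\cdots)$. Hence, for all indices and all $a,b\in\C^\times$,
\begin{equation}\label{eq:comm}
\begin{split}
[y_{ij}(a,m),y_{kl}(b,n)]
=\Alt\Bigl(&\delta_{jk}a^ny_{il}(ab,m+n)-\delta_{il}b^my_{kj}(ab,m+n)\\
&+mb^m\delta_{il}\delta_{jk}\delta_{m+n,0}\delta_{ab,1}\Bigr).
\end{split}
\end{equation}

The expression inside $\Alt$ matches \eqref{eq:gl} term by term. Define a linear map $\pi\colon\hgl\to\End M$ on the standard basis by
\[
\pi(E_{ij}t^mT^\alpha)=\tfrac12y_{ij}(\sigma(\alpha),m),\qquad\pi(c)=\tfrac12 .
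\]
By \eqref{eq:sym}, $\pi(e_{ij}(m,\alpha))=y_{ij}(\sigma(\alpha),m)$. So \eqref{eq:comm}, divided by $2$, says that $[\pi(x),\pi(A)]=\pi([x,A])$ for $x=e_{ij}(m,\alpha)$ and $A=E_{kl}t^nT^\beta$. By linearity, and because $\pi(c)$ is scalar, this holds for all $x\in\hu$ and $A\in\hgl$. In particular $\pi|_{\hu}$ is a representation. \qed

\begin{remark}
Multiply \eqref{eq:comm} by $4z^{-m}w^{-n}$ and sum over $m,n$. The second half of $\Alt$ becomes minus the first half with $(i,j,a,z)$ replaced by $(j,i,a^{-1},-az)$. Rewriting it by \eqref{eq:sym}, and putting $(D\delta)(x)=\sum_nnx^n$, we obtain \cite[Theorem 2.15]{CGJT}:
\begin{align*}
[Y_{ij}(a,z),Y_{kl}(b,w)]
={}&2\delta_{jk}Y_{il}(ab,z)\,\delta\bigl(\tfrac w{az}\bigr)
-2\delta_{il}Y_{kj}(ab,z/b)\,\delta\bigl(\tfrac{bw}z\bigr)\\
&+2\delta_{ik}Y_{lj}(a/b,bz)\,\delta\bigl(-\tfrac wz\bigr)
-2\delta_{jl}Y_{ik}(a/b,z)\,\delta\bigl(-\tfrac{bw}{az}\bigr)\\
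&+4\delta_{il}\delta_{jk}\delta_{ab,1}(D\delta)\bigl(\tfrac w{az}\bigr)
-4\delta_{ik}\delta_{jl}\delta_{a,b}(D\delta)\bigl(-\tfrac wz\bigr).
\end{align*}
\end{remark}

\section{The decomposition: proof of (b) and (c)}

Let $C^0\subset C$ be the subalgebra generated by the $\psi_j\psi_{j+1}$, $1\le j<\nu$. It contains every $\psi_i\psi_j$.

\begin{lemma}\label{lem:V}
Each $V(\gamma)$ is an irreducible $C^0$-module.
\end{lemma}

\begin{proof}
The element $\psi_j\psi_{j+1}$ commutes with all factors of $v_\rho$ except those in positions $j$ and $j+1$. For $\lambda,\mu\in\C^\times$,
\[
\psi_j\psi_{j+1}(1+\lambda\psi_j)(1+\mu\psi_{j+1})
=-\lambda\mu\,(1-\lambda^{-1}\psi_j)(1+\mu^{-1}\psi_{j+1}).
\]
Hence $\psi_j\psi_{j+1}v_\rho=-\sqrt{-1}\,\rho_j\rho_{j+1}v_{\rho'}$. Here $\rho'=\rho$ if $j$ is odd, and $\rho'$ is $\rho$ with both $\rho_j$ and $\rho_{j+1}$ negated if $j$ is even. So $V(\gamma)$ is stable.

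The operators with odd $j$ are diagonal. Their eigenvalues, together with $\gamma$, determine $\rho_j\rho_{j+1}$ for all $0\le j<\nu$, and hence determine $\rho$. So a nonzero submodule of $V(\gamma)$ contains some $v_\rho$. Up to nonzero scalars, the operators with even $j$ permute the basis of $V(\gamma)$ transitively. The submodule is therefore all of $V(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $S'$ be either of the polynomial rings $S$, $S_0$. Let $W\ne0$ be a subspace of $V(\gamma)\otimes S'$ that is stable under multiplication by the variables of $S'$, under the partial derivatives in those variables, and under the $y_{ij}(1,0)$ with $i\ne j$. Then $W=V(\gamma)\otimes S'$.
\end{lemma}

\begin{proof}
Repeated differentiation of a nonzero element of $W$ shows that $U=\{v:v\otimes1\in W\}$ is nonzero. By \eqref{eq:Y}, $2y_{ij}(1,0)(v\otimes1)=\psi_i\psi_jv\otimes1$ for $i\ne j$. Thus $U$ is $C^0$-stable, and $U=V(\gamma)$ by Lemma \ref{lem:V}. Now multiply by the variables.
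\end{proof}

\begin{proof}[Proof of {\rm(b)}]
By definition $C=\bigoplus_\gamma V(\gamma)$. Each $V(\gamma)\otimes S$ is a submodule by \eqref{eq:Y} and Lemma \ref{lem:V}. It is irreducible by Lemma \ref{lem:W}, because $y_{ii}(1,n)=2h_i(n)$ for odd $n$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
For odd $n>0$, the elements of $H_n$ kill $S_1$. They act on $S_0$ as the span of the partial derivatives with respect to a basis of $H_{-n}$. For $n\in I$, both statements hold because $\C^\nu$ is the orthogonal direct sum of $\C(1,\dots,1)$ and the sum-zero hyperplane.

For $a\in\sigma(G)$, the exponents in $B_{ij}(z,-az)$ involve only the operators $h_i(n)-a^{-n}h_j(n)$, and these lie in $H_n$. So $\heu$ acts on $(V(\gamma)\otimes S_0)\otimes S_1$ through the first factor alone.

Conversely, for $i\ne j$ and odd $n$, formula \eqref{eq:comm} gives
\[
[y_{ij}(a,0),y_{ji}(a^{-1},n)]=2\bigl(a^nh_i(n)-h_j(n)\bigr).
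\]
Taking $a=1$ shows that $\pi(\heu)$ contains each $h_i(n)-h_j(n)$. If $n\notin I$, choose $a\in\sigma(G)$ with $a^n\ne1$ and subtract, to see that it contains each $h_i(n)$. Thus $H_n\subset\pi(\heu)$ for all odd $n$. By Lemma \ref{lem:W}, $V(\gamma)\otimes S_0$ is irreducible. Finally, if $N$ is even or infinite, then $I$ is empty and $S_0=S$.
\end{proof}

\end{document}
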